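\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{\overline{N}}
\newcommand{\fix}{\operatorname{fix}}

\title{Beyond Cliques: The Decomposition Threshold of Almost Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic problem of extremal design theory is to find, for a given graph $F$, the minimum degree $\delta_F\cdot n$ that forces a large $F$-divisible graph on $n$ vertices to have an $F$-decomposition. Glock, K\"uhn, Lo, Montgomery, and Osthus conjectured that $\delta_F\le 1-\frac{1}{\chi(F)+1}$. Delcourt, Henderson, Lesgourgues, and Postle disproved this, showing that for large cliques the denominator is too small by a constant factor. We solve the problem asymptotically for almost all graphs, and we find that the conjectured denominator is asymptotically correct for them: for fixed $p\in(0,1)$, the random graph $F=G(k,p)$ satisfies $\delta_F=1-\frac{1+o(1)}{\chi(F)}$ with high probability. Thus for a typical $F$, the minimum degree that forces a decomposition is asymptotically the one that forces a single copy. The corresponding fractional statement already holds in host graphs with only $(1+\eps)k$ vertices.
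\end{abstract}

\maketitle

\section{Introduction}

An \emph{$F$-decomposition} of a graph $G$ is a partition of $E(G)$ into copies of $F$. It can exist only if $G$ is \emph{$F$-divisible}, meaning that $e(F)$ divides $e(G)$ and the greatest common divisor of the degrees of $F$ divides every degree of $G$. Wilson~\cite{W76} proved that divisibility suffices when $G$ is a large complete graph. Extremal design theory asks how far $G$ may be from complete.

The \emph{decomposition threshold} $\delta_F$ is the least $\delta$ such that, for every $\mu>0$, every sufficiently large $F$-divisible graph $G$ with $\delta(G)\ge(\delta+\mu)v(G)$ has an $F$-decomposition. A \emph{fractional $F$-decomposition} gives non-negative weights to the copies of $F$ so that every edge receives total weight $1$. The threshold $\delta_F^*\le\delta_F$ is defined in the same way with fractional decompositions. If $\chi(F)\ge3$, then balanced complete $(\chi(F)-1)$-partite graphs contain no copy of $F$, and infinitely many of them are $F$-divisible. Hence
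\begin{equation}\label{eq:turan}
\delta_F\ \ge\ \delta_F^*\ \ge\ 1-\frac{1}{\chi(F)-1}.
\end{equation}

The threshold is known only for special families. Glock, K\"uhn, Lo, Montgomery, and Osthus~\cite{GKLMO} determined it for bipartite graphs. Delcourt and Postle~\cite{DP} recently proved Nash-Williams' Conjecture, so $\delta_{K_3}=3/4$. Results for odd cycles and other $3$-chromatic graphs appear in~\cite{GH,GHS}. For general $F$, the following theorem reduces the problem to its fractional version.

\begin{thm}[Glock, K\"uhn, Lo, Montgomery, and Osthus~\cite{GKLMO}]\label{thm:GKLMO}
If $F$ has at least two edges and no isolated vertices, then $\delta_F\le\max\big\{\delta_F^*,\,1-\frac{1}{\chi(F)+1}\big\}$.
\end{thm}

The same authors proposed that the first term is never the larger one.

\begin{conj}[\cite{GKLMO}]\label{conj:general}
Every graph $F$ satisfies $\delta_F\le1-\frac{1}{\chi(F)+1}$.
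\end{conj}

Montgomery's theorem on fractional clique decompositions~\cite{M19}, together with Theorem~\ref{thm:GKLMO} and a reduction to cliques due to Yuster~\cite{Y12}, gives $\delta_F\le 1-\frac{1}{100\chi(F)}$. However, Delcourt, Henderson, Lesgourgues, and Postle~\cite{DHLP} showed that Conjecture~\ref{conj:general} fails for $K_q$ whenever $q\ge4$, and that
\begin{equation}\label{eq:DHLP}
\delta_{K_q}\ \ge\ 1-\frac{1}{\big(\frac{1+\sqrt2}{2}-o(1)\big)\cdot q}.
\end{equation}
This leaves no candidate for even the first-order behavior of $1-\delta_F$ when $\chi(F)$ is large. One may ask whether the loss in~\eqref{eq:DHLP} is a general feature of decompositions or a peculiarity of graphs such as cliques.

Our main result answers this question by determining the threshold asymptotically for almost every graph. As usual, an event holds \emph{with high probability} if its probability tends to $1$ as $k\to\infty$.

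\begin{thm}\label{thm:main}
Fix $p\in(0,1)$, and let $b=\frac1{1-p}$ and $F=G(k,p)$. With high probability,
\[
\delta_F\ =\ 1-\frac{1+o(1)}{\chi(F)}\ =\ 1-(2+o(1))\frac{\log_b k}{k},
\]
and the same holds for $\delta^*_F$.
\end{thm}

Taking $p=1/2$, all but a vanishing proportion of the graphs $F$ on $k$ vertices have $1-\delta_F=(2+o(1))\frac{\log_2k}{k}$. For these graphs the trivial bound~\eqref{eq:turan} is asymptotically tight, and so is the value in Conjecture~\ref{conj:general}. No proof that passes through $\delta^*_{K_{\chi(F)}}$ can show this, because of~\eqref{eq:DHLP}.

We should be clear about what remains open. We do not determine the constant for cliques, so we do not decide whether $\frac{1+\sqrt2}{2}$ is optimal in~\eqref{eq:DHLP}. We also do not decide whether the exact inequality in Conjecture~\ref{conj:general} holds for almost every graph.

\subsection{Fractional decompositions of small hosts}

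Theorem~\ref{thm:main} follows from a fractional statement in which the host need not be much larger than $F$.

\begin{thm}\label{thm:fractional}
Fix $p,\eps\in(0,1)$, and let $b=\frac1{1-p}$ and $F=G(k,p)$. With high probability, every graph $G$ on $n\ge(1+\eps)k$ vertices with
\[
\delta(G)\ \ge\ \Big(1-(2-\eps)\frac{\log_bk}{k}\Big)n
\]
has a fractional $F$-decomposition.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bollob\'as~\cite{B88} proved that $\chi(F)=(1+o(1))\frac{k}{2\log_bk}$ with high probability. The lower bounds now follow from~\eqref{eq:turan}. Since $\eps$ is arbitrary, the upper bounds follow from Theorems~\ref{thm:fractional} and~\ref{thm:GKLMO}.
\end{proof}

When $n$ is close to $k$, even finding one copy of $F$ is a packing problem for $F$ and the complement of $G$. Closely related problems were studied by Riordan~\cite{R00} and by Bollob\'as, Janson, and Scott~\cite{BJS}. Two further things are needed here: a single outcome of $F$ must work for all hosts, and its copies must cover the edges of each host exactly evenly.

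\subsection{Outline of Paper}

In Section~\ref{s:overview} we reduce Theorem~\ref{thm:fractional} to hosts with at most $2k$ vertices and then describe the rest of the argument. In Section~\ref{s:embedding} we prove an embedding lemma that provides almost uniformly distributed, almost complete copies of $F$. In Section~\ref{s:small} we use it to decompose small hosts exactly.

\section{Proof Overview}\label{s:overview}

Throughout, $p$ and $\eps$ are fixed, $k$ is large, and
\[
b=\frac{1}{1-p},\qquad L=\log_bk .
\]
Implicit constants may depend on $p$ and $\eps$ only, and $c$ denotes a positive constant of this kind. We write $\tO(x)$ for a quantity of absolute value at most $x(\log k)^{O(1)}$. An event holds \emph{with overwhelming probability} if it fails with probability $k^{-\omega(1)}$. We identify graphs with their edge sets when convenient, and $\|\cdot\|$ is the Euclidean norm or the corresponding operator norm. For a vertex $x$ of a host $G$, we write $\Nb(x)$ for its neighborhood in the complement $\overline G$, and $\Nb[x]=\Nb(x)\cup\{x\}$.

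\subsection{Sampling: Reducing to hosts with at most $2k$ vertices}

The main work is the following special case.

\begin{thm}\label{thm:small}
With high probability $F=G(k,p)$ has the following property. Every graph $G$ with $(1+\eps)k\le v(G)\le2k$ and $\Delta(\overline G)\le(2-\eps)L$ has a fractional $F$-decomposition.
\end{thm}

A random set of about $k$ vertices of a large host almost satisfies this hypothesis, but a few of its vertices miss too many edges. The next lemma removes them without favoring any edge.

\begin{lem}\label{lem:sampling}
Let $\eta=\eps/10$, and let $G$ be a graph on $n\ge(1+\eps)k$ vertices with $\Delta(\overline G)\le(2-\eps)Ln/k$. There is a random subgraph $G'$ of $G$ that contains every edge of $G$ with the same positive probability, and that is either empty or satisfies
\[
(1+\eta)k\le v(G')\le2k\qquad\text{and}\qquad\Delta(\overline{G'})\le(2-\eta)L .
\]
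\end{lem}

Theorem~\ref{thm:fractional} follows at once. Apply Theorem~\ref{thm:small} with $\eta$ in place of $\eps$ to every non-empty outcome of $G'$, average the resulting decompositions, and rescale.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $\nu=(1+3\eta)k$, and let $P$ contain each vertex independently with probability $\varrho=\nu/n$. The mean of $|\Nb(x)\cap P|$ is at most $(2-4\eta)L$. Put $D_0=\lfloor(2-2\eta)L\rfloor$. By Chernoff's bound there is a constant $\gamma\in(0,1)$ with $\PP(|\Nb(x)\cap P|\ge D_0)\le k^{-\gamma}$ for all $x$. Call $x$ \emph{crowded} if $|\Nb(x)\cap P|>D_0$, and let $h_x$ be the probability of this event. Give each $x$ an independent coin that succeeds with probability $(1-k^{-\gamma})/(1-h_x)$. Let $K$ consist of the vertices of $P$ that are not crowded and whose coins succeed.

Let $xy\in E(G)$ and $Z=\Nb(x)\cap\Nb(y)$. Let $g_x$ be the conditional probability that $x$ is crowded given $P\cap Z$, and define $g_y$ likewise. Then
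\[
\PP(x,y\in K)=\varrho^2(1-k^{-\gamma})^2(1+e_{xy}),\qquad\text{where }\ e_{xy}=\frac{\operatorname{Cov}(g_x,g_y)}{(1-h_x)(1-h_y)} .
\]
Both functions are increasing, so $e_{xy}\ge0$ by Harris' inequality. A vertex of $Z$ is pivotal for the crowding of $x$ with probability at most $k^{-\gamma}$. The Efron--Stein inequality therefore gives $\operatorname{Var}(g_x)\le\varrho|Z|k^{-\gamma}$, and similarly for $g_y$. Thus $e_{xy}\le2\varrho|Z|k^{-\gamma}$, and so
\begin{equation}\label{eq:exy}
e_{xy}=\tO(k^{-\gamma})\qquad\text{and}\qquad\varrho\sum_ye_{xy}=\tO(k^{-\gamma}).
\end{equation}

Given numbers $z_{xy}\in[0,e_{xy}+k^{-2}]$, delete each edge $xy$ independently with probability $z_{xy}$. The experiment \emph{succeeds} if $(1+\eta)k\le|K|\le2k$ and no vertex of $K$ loses more than $\eta L$ edges inside $K$. In that case let $G'$ be what remains of $G[K]$, and otherwise let $G'$ be empty.

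We claim that, conditional on $x,y\in P$, the experiment succeeds with overwhelming probability. The conditioning just adds two vertices to $P$. By Chernoff's bound and~\eqref{eq:exy}, all of the following hold with overwhelming probability:
\begin{itemize}
\item $|P|=\nu\pm k^{0.6}$, and at most $\eta k/2$ coins fail on $P$;
\item every $v\in P$ has $|\Nb(v)\cap P|\le\log^2k$ and loses at most $\eta L$ edges inside $P$.
\end{itemize}
Suppose that these hold and that more than $\eta k/2$ vertices of $P$ are crowded. For any fixed $j$, a greedy choice gives $\Omega_j(k^j)$ ordered $j$-tuples of crowded vertices $v\in P\setminus(\Nb[x]\cup\Nb[y])$ whose sets $\Nb[v]\cap P$ are pairwise disjoint. By the van den Berg--Kesten inequality, the expected number of such tuples is at most $(\nu k^{-\gamma})^j$. So this case has probability $O_j(k^{-\gamma j})$ for every $j$, which proves the claim.

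Let $\phi_{xy}(z)$ be the probability of failure given that $x,y\in K$ and $xy$ is not deleted. This event has probability at least $1/2$ given $x,y\in P$, so $\phi_{xy}(z)\le k^{-2}$. Hence the continuous map
\[
z\longmapsto\Big(1-\frac{1-k^{-2}}{(1+e_{xy})(1-\phi_{xy}(z))}\Big)_{xy\in E(G)}
\]
sends the box $\prod[0,e_{xy}+k^{-2}]$ to itself. It has a fixed point by Brouwer's theorem. At that point every edge lies in $G'$ with probability $\varrho^2(1-k^{-\gamma})^2(1-k^{-2})$.
\end{proof}

\subsection{Intuition for the proof}

If $H$ is a $D$-regular graph on $k$ vertices, then the expected number of ways to place $F$ edge-disjointly from $H$ is $k!\,b^{-kD/2}$. This is large up to $D\approx2L$, which explains the constant in Theorem~\ref{thm:small}. It also suggests why~\eqref{eq:DHLP} has no analogue here. That bound exploits the fact that a clique has a small whole number of vertices in each part of the host, and these numbers cannot vary too little. A random graph with the same chromatic number has about $\log k$ times as many vertices there, and they can be spread out much more freely.

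The difficulty is that the host is chosen after $F$. There are $\exp(O(k\log^2k))$ possible complements $H$, so we need a very small failure probability for each. We first plant two embeddings in a random graph and show that they are nearly independent. This produces a set of graphs, of probability at least $\exp(-O(k\log k))$, whose embeddings are well distributed. By Talagrand's inequality, almost every $F$ is close to such a graph, and it inherits the embeddings after about $\sqrt k$ vertices are discarded. Planting and posterior sampling are used in this way by Achlioptas and Coja-Oghlan~\cite{AC} and by Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ}. The idea of amplifying a weak second moment bound by concentration goes back to Frieze~\cite{F90}.

The resulting copies cover the host only approximately evenly, so we finish by duality. Given edge weights $w$ with total zero, we must find a copy of $F$ of non-positive weight. Our random copy has expected weight at most $2k^{-0.04}$ times a certain norm of $w$. We arrange that about $k/\log^4k$ of its vertices can be permuted freely, and by transposing some of them we gain $(\log k)^{-O(1)}$ times the same norm. The use of disjoint transpositions, and the splitting of $w$ into a degree part and a remainder, follow Bollob\'as and Scott~\cite{BS}.

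\section{The Embedding Lemma}\label{s:embedding}

In this section $D=\lfloor(2-\eps)L\rfloor$. A graph $H$ on $[k]$ is \emph{admissible} if $\Delta(H)\le D$ and $H$ has at least $k/\log^5k$ isolated vertices. Let $V$ be the vertex set of $F$.

\begin{lem}\label{lem:embedding}
With high probability $F=G(k,p)$ has the following property. For every admissible $H$ there is a random pair $(\pi,B)$, where $\pi\colon[k]\to V$ is a bijection and $B\subseteq V$, such that:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item always $|B|\le2k^{0.9}$, and $\pi(H)$ has no edge in common with $F-B$;
\item $(\pi\circ\tau,B)$ has the same distribution as $(\pi,B)$ for every permutation $\tau$ of the isolated vertices of $H$;
\item $\PP(\pi(v)\in B)\le k^{-0.39}$ for every $v$;
\item there are numbers $a_v$ and vectors $A_v\in\mathbb R^{[k]}$, with $|a_v|\le k^{-0.39}$ and $\|A_v\|\le k^{-0.04}$, such that every non-edge $uv$ of $H$ satisfies
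\[
\PP\big(\pi(uv)\in E(F-B)\big)=p+a_u+a_v+A_u(v)+A_v(u).
\]
\end{enumerate}
\end{lem}

\subsection{Two planted embeddings}

Fix an admissible $H$. For a graph $F'$ on $V$, let $\Omega(F')$ be the set of bijections $\pi\colon[k]\to V$ such that $\pi(H)$ and $F'$ are edge-disjoint. Suppose that $\Omega(F')\ne\emptyset$, and let $\pi,\pi'$ be independent uniform elements of it. Write $\xi=\one_{F'}-p$, a function on pairs. For $v\in[k]$ define
\begin{align*}
Q_v&=\sum_{u\ne v}\ \sum_{x\ne x'}\Big(\PP\big(\pi(v)=x,\ \pi(u)=x'\big)-\frac1{k(k-1)}\Big)^2,\\
Y_v&=\sum_{u\ne v,\ uv\notin H}\xi(\pi(uv))\,\xi(\pi'(uv)),\qquad\qquad R_v=\E Y_v=\sum_{u\ne v,\ uv\notin H}\big(\E\,\xi(\pi(uv))\big)^2 .
\end{align*}
For a pair $e$ in $V$, let $m_v(e)$ be the probability that $e$ is the image under $\pi$ of an edge of $H$ at $v$. The quantities $Q_v$, $R_v$ and $m_v$ depend only on $F'$. Call $(\pi,\pi')$ \emph{exceptional} if $|\pi(H)\cap\pi'(H)|>k^{0.1}$ or if $|Y_v|>k^{0.7}$ for some $v$.

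Let $\PP^*$ be the distribution on triples $(F',\pi,\pi')$ with $\pi,\pi'\in\Omega(F')$ in which each triple has probability proportional to the probability of $F'$ in $G(k,p)$. Given $F'$, the maps $\pi,\pi'$ are independent and uniform on $\Omega(F')$. Given $\pi$ and $\pi'$, the graph $F'$ is $G(k,p)$ with the pairs in $\pi(H)\cup\pi'(H)$ removed.

\begin{lem}\label{lem:planted}
For every $v$ we have $\E^*Q_v=\tO(k^{-2})$, $\E^*R_v=\tO(k^{-1})$ and $\E^*\|m_v\|^2=\tO(k^{-2})$. Moreover, $\PP^*\big((\pi,\pi')\text{ is exceptional}\big)=k^{-\omega(1)}$.
\end{lem}

\begin{proof}
Put $\sigma=(\pi')^{-1}\pi$. The probability of $\sigma$ is proportional to $b^{|\sigma(H)\cap H|}$. Form a graph $J$ by keeping each edge $f\in H$ with $\sigma(f)\in H$ independently with probability $p$. Let $U$ be the set of vertices covered by $J$, and let $\theta=\sigma|_U$. The probability of a pair $(\sigma,J)$ with $\sigma(J)\subseteq H$ is proportional to $(pb)^{e(J)}$. Therefore $(J,\theta)$ has probability proportional to $(pb)^{e(J)}(k-|U|)!$, and given $(J,\theta)$ the permutation $\sigma$ is a uniform extension of $\theta$.

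\smallskip\noindent\emph{The graph $J$ is small.} A \emph{piece} is a connected subgraph $K\subseteq H$ with at least one edge, together with an embedding of $K$ into $H$. It \emph{occurs} if $K$ is a component of $J$ and $\theta$ restricts to the given embedding. Put $r=k/\log^5k$, so that $k-|U|\ge r$ always. Deleting given occurring pieces from $(J,\theta)$ is an injective operation. Comparing weights shows that distinct pieces $K_1,\dots,K_j$ all occur with probability at most $\prod_i\gamma(K_i)$, where $\gamma(K)=(pb)^{e(K)}r^{-v(K)}$.

Fix $v,x\in[k]$, and consider the pieces on $s$ vertices that contain $v$ and send it to $x$. There are at most $(eD)^{s-1}$ choices for a spanning tree and at most $D^{s-1}$ choices for its embedding. The vertex set of the tree spans at most $s\min(s,D)/2$ edges of $H$. Since $1+pb=b$, the sum of $(pb)^{e(K)}$ over all choices of the edge set is at most $b^{s\min(s,D)/2}$. Hence, summing over all pieces that send $v$ to $x$,
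\[
\sum_K2^{v(K)}\gamma(K)\ \le\ \Gamma:=\sum_{s\ge2}\Big(\frac{2eD^2\,b^{\min(s,D)/2}}{r}\Big)^s=\tO(k^{-2}).
\]
Indeed, each term with $s\le9/\eps$ is $\tO(k^{-s})$. The remaining terms are at most $k^{-\eps s/3}$, because $b^{D/2}\le k^{1-\eps/2}$. It follows that
\begin{equation}\label{eq:U}
\PP^*(v\in U,\ \sigma(v)=x)\le\Gamma,\qquad \PP^*(v\in U\cup\sigma(U))\le2k\Gamma,\qquad \E^*2^{|U|}\le\exp(k^2\Gamma).
\end{equation}
For the last bound, expand the product of $1+2^{v(K)}$ over the occurring pieces.

Thus $|U|=\tO(1)$ with overwhelming probability. Given $(J,\theta)$, the chance of at least $j$ fixed points outside $U$ is at most $1/j!$. So the number $\fix(\sigma)$ of fixed points is also $\tO(1)$ with overwhelming probability. Finally, $e(J)\le D|U|$, and given $\sigma$ the number $e(J)$ is binomial with parameters $|\sigma(H)\cap H|$ and $p$. So $|\pi(H)\cap\pi'(H)|=|\sigma(H)\cap H|=\tO(1)$ with overwhelming probability.

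\smallskip\noindent\emph{The bound on $Q_v$.} Expanding the squares gives
\[
\E^*Q_v=\E^*\big[\one_{\sigma(v)=v}(\fix(\sigma)-1)\big]-\frac1k .
\]
The case $v\in U$ contributes $\tO(k^{-2})$ by~\eqref{eq:U}. Let $\varphi$ be the number of fixed points in $U$, so that $\E^*\varphi\le k\Gamma$. Given $(J,\theta)$ with $v\notin U$, the vertex $v$ is fixed with probability at most $1/(k-|U|)$. If it is, then the expected number of other fixed points is at most $1+\varphi$. So this case contributes at most
\[
\E^*\frac{1+\varphi}{k-|U|}\le\frac1k+\frac{\E^*|U|}{kr}+\frac{\E^*\varphi}{r}=\frac1k+\tO(k^{-2}).
\]

\smallskip\noindent\emph{The bound on $m_v$.} We have $\E^*\|m_v\|^2=\sum_{f,f'}\PP^*(\sigma(f)=f')$, where $f$ and $f'$ range over the edges of $H$ at $v$. If $\sigma(f)=f'$, then $f\in J$ with probability $p$, and in that case $v\in U$ and $\sigma(v)\in f'$. So each of the at most $D^2$ terms is at most $2\Gamma/p$.

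\smallskip\noindent\emph{The bounds on $R_v$ and $Y_v$.} Condition on $\pi$ and $\pi'$. The term of $Y_v$ indexed by $u$ has mean zero unless $\pi(uv)=\pi'(uv)$ or both of these pairs have been removed. In the first case $\sigma$ fixes or swaps $u$ and $v$. In the second case $\sigma(uv)$ and $\sigma^{-1}(uv)$ both lie in $H$. Let $T_v$ be the number of such $u$. Then
\[
\big|\E^*[Y_v\mid\pi,\pi']\big|\le T_v\le\fix(\sigma)+1+D.
\]
Also, $Y_v$ depends on at most $2k$ independent edge indicators, each of which changes it by at most $2$. McDiarmid's inequality gives $|Y_v|\le k^{0.7}$ with overwhelming probability. This completes the proof of the claim about exceptional pairs.

It remains to show that $\PP^*(T_v>0)=\tO(1/k)$. Put $x=\sigma(v)$ and $y=\sigma^{-1}(v)$. If $T_v>0$, then either $x=y$ or $\sigma^2$ sends a vertex of $N_H(y)$ into $N_H(x)$. By~\eqref{eq:U} we may condition on $(J,\theta)$ with $|U|=\tO(1)$ and $v\notin U\cup\sigma(U)$. Expose $x$ and then $y$. With probability $1-\tO(1/k)$ we have $x\neq v$, and $N_H(y)\cup\{y\}$ avoids $U\cup\{v,x\}$. In particular $x\ne y$. Now fix $y'\in N_H(y)$. The vertex $u=\sigma(y')$ is uniform on at least $k/2$ values, so it avoids $U\cup\{v,y,y'\}$ with probability $1-\tO(1/k)$. If it does, then $\sigma(u)$ is again uniform on at least $k/2$ values, and it lies in $N_H(x)$ with probability at most $2D/k$. A union bound over $y'$ finishes the proof.
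\end{proof}

\subsection{From rare graphs to almost every graph}

We use Talagrand's inequality~\cite{T95} in the following form. Let $\mathcal A$ and $\mathcal B$ be events in a finite product probability space with $\PP(\mathcal A)\PP(\mathcal B)>e^{-t^2/4}$. Then there is $x\in\mathcal A$ such that, for every non-negative vector $\beta$, some $y\in\mathcal B$ satisfies $\sum_{i:\,x_i\ne y_i}\beta_i\le t\|\beta\|$.

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
A \emph{scheme} for $(F,H)$ is a distribution of $(\pi,B)$ satisfying (E1) and (E2), together with numbers $a_v$ and vectors $A_v$ satisfying the identity in (E4). Its \emph{cost} at $v$ is
\[
k^{0.39}\big(\PP(\pi(v)\in B)+|a_v|\big)+k^{0.04}\|A_v\| .
\]
Schemes form a convex set, and each cost is a convex function on it. We need a scheme all of whose costs are at most $1$.

Let $\mathcal W$ be the set of probability vectors obtained by normalizing members of $\{1,\dots,k+1\}^k$. Every probability vector on $[k]$ is at most twice some member of $\mathcal W$ in each coordinate. By the minimax theorem, it is therefore enough to find, for every $\omega\in\mathcal W$, a scheme whose $\omega$-average cost is at most $1/2$.

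Fix $H$ and $\omega$, and let $\mathcal B$ be the set of graphs $F$ for which there is no such scheme. There are $\exp(O(k\log^2k))$ pairs $(H,\omega)$, so it suffices to show that $\PP(\mathcal B)\le\exp(-k\log^3k)$. Suppose not.

\smallskip\noindent\emph{Choosing $F'$ and $F$.} By Lemma~\ref{lem:planted} and Markov's inequality, there is a set $\mathcal A$ of graphs with $\PP^*(F'\in\mathcal A)\ge1/2$ such that every $F'\in\mathcal A$ has $\Omega(F')\neq\emptyset$ and
\begin{equation}\label{eq:A}
\sum_v\omega_v\big(k\sqrt{Q_v}+\sqrt{kR_v}+k\|m_v\|\big)=\tO(1),\qquad\PP\big((\pi,\pi')\text{ is exceptional}\big)\le k^{-20}.
\end{equation}
The density of the law of $F'$ under $\PP^*$ with respect to $G(k,p)$ is
\[
\frac{|\Omega(F')|^2}{\E|\Omega|^2}\le\frac{k!^2}{(\E|\Omega|)^2}=b^{2e(H)}.
\]
So $\PP(\mathcal A)\ge\exp(-O(k\log k))$. Apply Talagrand's inequality with $t=\sqrt k\log^2k$, and let $F'\in\mathcal A$ be the graph it provides. Use the vector $\beta(e)=\frac1k+k\sum_v\omega_vm_v(e)$, which has norm $\tO(1)$. We obtain $F\in\mathcal B$ whose symmetric difference $\mathcal D$ with $F'$ satisfies
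\begin{equation}\label{eq:D}
|\mathcal D|=\tO(k^{3/2})\qquad\text{and}\qquad\sum_v\omega_v\sum_{e\in\mathcal D}m_v(e)=\tO(k^{-1/2}).
\end{equation}
We will construct a cheap scheme for $F$, which is a contradiction. From now on $\pi$ and $\pi'$ are independent and uniform on $\Omega(F')$.

\smallskip\noindent\emph{The discarded vertices.} Let $B_0$ be the set of vertices whose degree in $\mathcal D$ exceeds $k^{0.9}$. Then $|B_0|=\tO(k^{0.6})$. Obtain $\widetilde F$ from $F$ by deleting all edges that meet $B_0$, and put $h=\one_{\widetilde F}-\one_{F'}$. The function $h$ is non-zero on $\tO(k^{1.6})$ pairs, and on at most $2k^{0.9}$ pairs at any vertex outside $B_0$. Its average $\bar h$ over all pairs is $\tO(k^{-0.4})$.

Let $C\subseteq[k]$ consist of the ends of the edges $f\in H$ with $\pi(f)\in\widetilde F$, and set $B=B_0\cup\pi(C)$. Any such $\pi(f)$ lies in $\mathcal D$. So $c_v:=\PP(v\in C)$ satisfies
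\begin{equation}\label{eq:cv}
\sum_v\omega_vc_v=\tO(k^{-1/2})
\end{equation}
by~\eqref{eq:D}.

Let $\mathcal E$ be the event that $|C|>k^{0.9}$, and let $\rho=\PP(\mathcal E)$. On $\mathcal E$ we have $|\pi(H)\cap\mathcal D|\ge k^{0.9}/2$. By Cauchy--Schwarz,
\[
\E\big[\one_{\mathcal E}(\pi)\one_{\mathcal E}(\pi')\,|\pi(H)\cap\pi'(H)|\big]\ \ge\ \sum_{e\in\mathcal D}\PP\big(\mathcal E,\ e\in\pi(H)\big)^2\ \ge\ \frac{\rho^2k^{1.8}}{4|\mathcal D|}\ \ge\ \rho^2k^{0.2}.
\]
By~\eqref{eq:A}, the left side is at most $\rho^2k^{0.1}+k^{-18}$. Hence $\rho\le k^{-9}$.

Our scheme is $(\pi,B)$ conditioned on the complement of $\mathcal E$. It satisfies (E1). It also satisfies (E2), since permuting isolated vertices of $H$ preserves $\Omega(F')$, $C$ and $B$. The conditioning changes each probability by at most $k^{-9}$, and in (E4) this change can be absorbed into the vectors $A_v$. So we may estimate the cost without it.

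\smallskip\noindent\emph{The cost.} For each $v$, choose $u$ contributing at most $Q_v/(k-1)$ to $Q_v$. Cauchy--Schwarz over the possible values of $(\pi(v),\pi(u))$ gives $\PP(\pi(v)\in B_0)\le|B_0|/k+\sqrt{|B_0|Q_v}$. With~\eqref{eq:A} and~\eqref{eq:cv}, this yields
\[
\sum_v\omega_v\PP(\pi(v)\in B)=\tO(k^{-0.4}).
\]

For a non-edge $uv$ of $H$, we have
\[
\PP\big(\pi(uv)\in E(F-B)\big)=\E\big[(1-\one_{u\in C})(1-\one_{v\in C})\one_{\widetilde F}(\pi(uv))\big],\qquad\text{where }\one_{\widetilde F}=p+\xi+h .
\]
So the identity in (E4) holds with $a_v=\bar h/2-pc_v$ and
\[
A_v(u)=\tfrac12\E\xi+\tfrac12(\E h-\bar h)-\E[\one_{v\in C}\,\xi]-\E[\one_{v\in C}\,h]+\tfrac12\E[\one_{u,v\in C}\,\one_{\widetilde F}].
\]
Here all functions are evaluated at $\pi(uv)$, and we put $A_v(u)=0$ if $u=v$ or $uv\in H$. Clearly $\sum_v\omega_v|a_v|=\tO(k^{-0.4})$. We bound the norms of the five terms of $A_v$, viewed as vectors indexed by $u$.
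\begin{enumerate}[label=(\roman*)]
\item The first has norm $\frac12\sqrt{R_v}$.
\item The second has norm $\tO(k^{0.8})\sqrt{Q_v}$, by Cauchy--Schwarz.
\item The third has squared norm $\E[\one_{v\in C(\pi)}\one_{v\in C(\pi')}Y_v]\le c_v^2k^{0.7}+k^{-19}$, by~\eqref{eq:A}.
\item The fourth has norm at most $c_v\sqrt{2k^{0.9}}$, because $v\in C$ implies $\pi(v)\notin B_0$.
\item The fifth has norm at most $\E[\one_{v\in C}\sqrt{|C|}\,]\le c_vk^{0.45}+\rho\sqrt k$.
\end{enumerate}
By~\eqref{eq:A} and~\eqref{eq:cv}, it follows that $\sum_v\omega_v\|A_v\|=\tO(k^{-0.05})$. The $\omega$-average cost is therefore $\tO(k^{-0.01})$. This contradicts $F\in\mathcal B$.
\end{proof}

\section{The Small Hosts}\label{s:small}

We now prove Theorem~\ref{thm:small}. Fix an outcome $F$ with the following three properties:
\begin{itemize}
\item the conclusion of Lemma~\ref{lem:embedding} holds with $\eps/2$ in place of $\eps$;
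\item every degree of $F$ is $pk\pm k^{0.51}$;
\item the matrix $\Xi$ obtained by subtracting $p$ from every entry of the adjacency matrix of $F$ has $\|\Xi\|=O(\sqrt k)$.
\end{itemize}
These hold with high probability, the last by the theorem of F\"uredi and Koml\'os~\cite{FK}.

Let $G$ have $n$ vertices, where $(1+\eps)k\le n\le2k$, and let $\Delta(\overline G)\le D=\lfloor(2-\eps)L\rfloor$. Suppose that $G$ has no fractional $F$-decomposition. By Farkas' Lemma there are edge weights with negative total in which every copy of $F$ has non-negative weight. Adding a positive constant, we obtain $w\colon E(G)\to\mathbb R$ with total zero such that
\begin{equation}\label{eq:dual}
w(\psi):=\sum_{e\in F}w(\psi(e))>0\qquad\text{for every embedding }\psi\text{ of }F\text{ in }G.
\end{equation}

By orthogonal projection, write
\[
w(uv)=w^\circ(uv)+f(u)+f(v)\qquad(uv\in E(G)),
\]
where $w^\circ$ sums to zero at every vertex. Extend $w^\circ$ by zero to the non-edges and the diagonal. Let $w^\circ_u$ be its row at $u$, and write $w^\circ(u,X)=\sum_{v\in X}w^\circ(uv)$. Put
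\[
N=\sum_u\|w^\circ_u\|\qquad\text{and}\qquad M=\sum_u|f(u)| .
\]
Then $\sum_{u,v}|w^\circ(uv)|\le\sqrt n\,N$. Since $w$ has total zero, we have $\sum_ud_G(u)f(u)=0$, and so $|\sum_uf(u)|\le DM/(n-1)$.

\subsection{An almost uniform copy}\label{ss:copy}

Let $\alpha=\log^{-4}k$ and $\lambda=k^{-0.3}$. Let $g_u=1$ if $f(u)>0$, and $g_u=0$ otherwise. Make the following independent random choices.
\begin{itemize}
\item \emph{Mark} each vertex with probability $\alpha$.
\item Give each vertex $u$ a coin that succeeds with probability $(1-\alpha)^{D-|\Nb(u)|}$. Call $u$ \emph{free} if its coin succeeds and no vertex of $\Nb(u)$ is marked. Every vertex is free with probability $(1-\alpha)^D=1-o(1)$.
\item \emph{Select} each vertex $u$ with probability $\vartheta(1-\lambda g_u)$, where $\vartheta$ is specified below.
\item Put each edge $uv$ of $G$ into a graph $\Lambda$ with probability $1-(1-\alpha)^{|\Nb(u)\cap\Nb(v)|}$.
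\end{itemize}
Define three sets:
\begin{itemize}
\item $X$ is the set of free selected vertices;
\item $I$ is the set of marked vertices of $X$ that meet no edge of $\Lambda$;
\item $S$ is the set of free marked vertices that are not selected.
\end{itemize}
Choose $\vartheta$ so that $\E|X|=k-k^{0.6}$. Then $\vartheta=(1+o(1))k/n$, which is bounded away from $0$ and $1$.

A free vertex has no marked non-neighbor. Hence \emph{every vertex of $I\cup S$ is adjacent in $G$ to every other vertex of $X\cup S$}. The graph $\Lambda$ cancels the correlation that the marks create between adjacent vertices: with $\vartheta_0=\vartheta(1-\alpha)^D$,
\begin{equation}\label{eq:pair}
\PP(u,v\in X,\ uv\notin\Lambda)=\vartheta_0^2(1-\lambda g_u)(1-\lambda g_v)\qquad\text{for all }uv\in E(G).
\end{equation}

The probabilities $\PP(u\in X)$ are equal up to $O(\lambda)$, and so are the probabilities $\PP(u\in S)$. These events for $u$ and $u'$ are independent unless $\Nb[u]$ meets $\Nb[u']$. Since $w^\circ_v$ sums to zero, the sums $w^\circ(v,X)$ and $w^\circ(v,S)$ have mean $O(\lambda\sqrt n)\|w^\circ_v\|$ and variance at most $(D+1)^2\|w^\circ_v\|^2$. Thus
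\begin{equation}\label{eq:rows}
\sum_v\E\big(|w^\circ(v,X)|+|w^\circ(v,S)|\big)=O(k^{0.2})N .
\end{equation}

Each vertex has expected degree at most $\alpha D^2=o(1)$ in $\Lambda$, so it has degree at least $j$ with probability at most $(\alpha D^2)^j$. There are $\tO(k)$ non-trivial random choices, and each affects the status of $\tO(1)$ vertices. Using McDiarmid's inequality, we see that with overwhelming probability
\begin{equation}\label{eq:good}
k-2k^{0.6}\le|X|\le k,\qquad \frac{\eps\alpha k}{2}\le|I|,|S|\le2\alpha k,\qquad\Delta(\Lambda)\le\frac{\eps L}2 .
\end{equation}
From now on we condition on~\eqref{eq:good}. This changes probabilities by $k^{-\omega(1)}$, and in particular~\eqref{eq:rows} remains valid.

Let $H$ be $(\overline G\cup\Lambda)[X]$ together with $k-|X|$ new isolated vertices. The vertices of $I$ are isolated in $H$, so $H$ is admissible for the parameter $\eps/2$. Take $(\pi,B)$ from Lemma~\ref{lem:embedding}. Let $B'$ consist of $B$ and the images of the new vertices. By (E1) and (E3), we have $|B'|\le3k^{0.9}$ always, and $\E[\,|B'|\mid H]\le3k^{0.61}$.

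Define $\psi=\pi^{-1}$ on $V\setminus B'$, and let $\psi$ map $B'$ to $S$ by a uniformly random injection. By (E1) and the adjacency property of $S$, the map $\psi$ is an embedding of $F$ in $G$.

\begin{lem}\label{lem:almost}
$\E\,w(\psi)\le2k^{-0.04}N$.
\end{lem}

\begin{proof}
We first consider $f$, whose contribution is
\[
\sum_{x\in V}d_F(x)f(\psi(x))=pk\sum_{u\in\psi(V)}f(u)\pm k^{0.51}M.
\]
By (E3) and the bound on $\E|B'|$, we have $\PP(u\in\psi(V))=\vartheta_0(1-\lambda g_u)+\tO(k^{-0.39})$. Also $\sum_ug_uf(u)\ge M/3$. So the expected contribution of $f$ is at most $-ck^{0.7}M+\tO(k^{0.61})M\le0$.

Next we consider $w^\circ$ on the edges of $F-B'$. Given the initial choices, its expected contribution is
\[
\sum_{uv\in G[X]\setminus\Lambda}w^\circ(uv)\big(p+a_u+a_v+A_u(v)+A_v(u)\big)
\]
by (E4). There are three kinds of terms.
\begin{itemize}
\item Since the rows of $w^\circ$ sum to zero, \eqref{eq:pair} shows that the terms with $p$ have expectation $O(\lambda^2\sqrt n)N=O(k^{-0.1})N$.
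\item The terms with $a$ are at most $k^{-0.39}\sum_u\big(|w^\circ(u,X)|+\sqrt{\Delta(\Lambda)}\,\|w_u^\circ\|\big)$. This has expectation $O(k^{-0.19})N$ by~\eqref{eq:rows}.
\item The terms with $A$ are at most $k^{-0.04}N$ by Cauchy--Schwarz.
\end{itemize}

Finally we consider $w^\circ$ on the edges that meet $B'$, and we average over the injection into $S$. The edges from $\pi(u)\notin B'$ to $B'$ contribute at most $|B'|\,|w^\circ(u,S)|/|S|$. The edges inside $B'$ contribute at most
\[
\frac{|B'|(|B'|-1)}{|S|(|S|-1)}\sum_{u\in S}|w^\circ(u,S)|\le\frac{|B'|}{|S|}\sum_{u\in S}|w^\circ(u,S)| .
\]
By~\eqref{eq:rows} and the bound on $\E[\,|B'|\mid H]$, these edges contribute $\tO(k^{-0.19})N$ in expectation. Adding the estimates proves the lemma.
\end{proof}

\subsection{Improving the copy by transpositions}

Permuting the images that lie in $I$ turns $\psi$ into another embedding. We will use this freedom to gain more than Lemma~\ref{lem:almost} loses. First we check that $w^\circ$ can be detected by differences of its rows. For vertices $i,i'$, put $U_{ii'}=V(G)\setminus(\Nb[i]\cup\Nb[i'])$. Let $\rho(i,i')$ be the Euclidean distance from the restriction of $w^\circ_i-w^\circ_{i'}$ to $U_{ii'}$ to the space of constant vectors.

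\begin{lem}\label{lem:rho}
The sum of $\rho(i,i')$ over all ordered pairs with $ii'\in E(G)$ is at least $nN/2$.
\end{lem}

\begin{proof}
Fix $i$ with $w_i^\circ\ne0$, and put $y=w^\circ_i/\|w^\circ_i\|$. For any $i'$, let $z=w^\circ_i-w^\circ_{i'}$, and let $\bar z$ be the mean of $z$ on $U_{ii'}$. The vector $y$ vanishes on $\Nb[i]$ and $w^\circ_{i'}$ vanishes on $\Nb[i']$. Therefore
\[
\rho(i,i')\ \ge\ \sum_{x\in U_{ii'}}y(x)(z(x)-\bar z)\ =\ \sum_{x\notin\Nb[i']}y(x)w^\circ_i(x)-\langle y,w^\circ_{i'}\rangle-\bar z\sum_{x\in U_{ii'}}y(x).
\]
Both $y$ and $z$ sum to zero, and $U_{ii'}$ omits at most $2D+2$ vertices. So the last term is $O(D/n)(\|w_i^\circ\|+\|w^\circ_{i'}\|)$.

Now sum over all $i'$. The first term gives at least $(n-D-1)\|w^\circ_i\|$. The second gives zero, because $\sum_{i'}w^\circ_{i'}=0$. Summing over $i$ gives $\sum_{i,i'}\rho(i,i')\ge(n-O(D))N$. Since $\rho(i,i')\le\|w_i^\circ\|+\|w^\circ_{i'}\|$, the pairs with $i'\in\Nb[i]$ contribute only $O(D)N$.
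\end{proof}

\begin{lem}\label{lem:improve}
There is a random embedding $\psi'$ of $F$ in $G$ with $\E\,w(\psi')\le\E\,w(\psi)-c\alpha^6N$.
\end{lem}

\begin{proof}
Let $W=\psi^{-1}(I)=\pi(I)\setminus B$, so that $|W|\ge\eps\alpha k/4$. Take disjoint index sets $T_1$ and $T_2$ of sizes $t_1=\lfloor\alpha^2k\rfloor$ and $t_2=\lfloor\alpha^4k\rfloor$. Choose distinct vertices $x_j,x_j'\in W$ for $j\in T_1\cup T_2$ uniformly at random, and put $i_j=\psi(x_j)$ and $i_j'=\psi(x'_j)$. By (E2), given the initial choices, the vertices $i_j,i_j'$ form a uniformly random sequence of distinct elements of $I$. This sequence is independent of $W$ and of the vertices $x_j,x_j'$.

For a vector $s$ of signs, obtain $\psi_s$ from $\psi$ by exchanging the images of $x_j$ and $x_j'$ whenever $s_j=-1$. Each $\psi_s$ is an embedding. By (E2) again, $\psi_s$ has the same distribution as $\psi$ for each fixed $s$. Expanding in the signs gives
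\[
w(\psi_s)=w_0+\sum_j\ell_js_j+\frac14\sum_{j<l}\phi_{jl}\,d_{jl}\,s_js_l ,
\]
where $w_0$ and $\ell_j$ do not depend on $s$, and
\begin{align*}
\phi_{jl}&=\Xi(x_j,x_l)-\Xi(x_j,x'_l)-\Xi(x'_j,x_l)+\Xi(x'_j,x'_l),\\
d_{jl}&=w^\circ(i_ji_l)-w^\circ(i_ji'_l)-w^\circ(i'_ji_l)+w^\circ(i'_ji'_l).
\end{align*}
The constant $p$ cancels in $\phi_{jl}$, and $f$ cancels in $d_{jl}$. Since $w_0$ is the average of $w(\psi_s)$ over all $s$, we have $\E w_0=\E\,w(\psi)$.

Replacing $s$ by $-s$ negates the linear part and preserves the quadratic part. So it suffices to choose $s$ for which the quadratic part has expectation at most $-c\alpha^6N$. Take independent uniform signs $s_l$ for $l\in T_1$. For $j\in T_2$, let $s_j=-1$ if $\sum_{l\in T_1}\phi_{jl}d_{jl}s_l>0$, and let $s_j=1$ otherwise. The pairs inside $T_1$ contribute zero in expectation.

\smallskip\noindent\emph{Pairs between $T_1$ and $T_2$.} Fix $j\in T_2$, and write $d_j=(d_{jl})_{l\in T_1}$. Since $|\phi_{jl}|\le2$, Khintchine's inequality shows that the average over the signs satisfies
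\[
\E_s\Big|\sum_{l\in T_1}\phi_{jl}d_{jl}s_l\Big|\ \ge\ \frac1{\sqrt2}\Big(\sum_{l\in T_1}\phi_{jl}^2d_{jl}^2\Big)^{1/2}\ \ge\ \frac{\sum_{l\in T_1}\phi^2_{jl}d_{jl}^2}{2\sqrt2\,\|d_j\|},
\]
where $0/0$ is read as $0$. We have $\|\Xi\|=o(|W|)$. So the entries of $\Xi$ on $W$ have mean $o(1)$ and mean square $p(1-p)+o(1)$, and the cross terms in $\phi_{jl}^2$ have mean $o(1)$. Hence $\E[\phi_{jl}^2\mid W]=4p(1-p)+o(1)$. By the independence noted above, the expectation of the displayed quantity is at least $c\,\E\|d_j\|$.

The vertices $i_l,i_l'$ with $l\in T_1$ are distinct and lie in $U_{i_ji_j'}$. So $\|d_j\|\le\sqrt2\,\rho(i_j,i_j')$, and therefore
\[
\|d_j\|\ \ge\ \sum_{l\in T_1}\frac{d_{jl}^2}{\sqrt2\,\rho(i_j,i_j')}.
\]
Four pairwise adjacent vertices $i,i',u,u'$ of $G$ all lie in $I$ with probability at least $c\alpha^4$. Since $|I|\le2\alpha k$, they equal $(i_j,i_j',i_l,i_l')$ with probability at least $ck^{-4}$. Fix $ii'\in E(G)$ and put $z=w^\circ_i-w^\circ_{i'}$. The sum of $(z(u)-z(u'))^2$ over ordered pairs of adjacent $u,u'\in U_{ii'}$ is at least
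\[
(2|U_{ii'}|-4D)\,\rho(i,i')^2\ \ge\ k\,\rho(i,i')^2 .
\]
By Lemma~\ref{lem:rho},
\[
\E\|d_j\|\ \ge\ ct_1k^{-3}\sum_{ii'\in E(G)}\rho(i,i')\ \ge\ ct_1k^{-2}N .
\]
So the pairs between $T_1$ and $T_2$ contribute at most $-ct_1t_2k^{-2}N\le-c\alpha^6N$, after adjusting $c$.

\smallskip\noindent\emph{Pairs inside $T_2$.} Condition on the initial choices, on $W$, on all the vertices $i_l,i_l'$, and on $x_l,x_l',s_l$ for $l\in T_1$. Let $W'$ be the set of vertices of $W$ not used by $T_1$. For each $j\in T_2$, the sign $s_j$ is now a function of $(x_j,x_j')$ alone.

Take distinct $j,l\in T_2$. Up to total variation distance $O(1/|W'|)$, the vertices $x_j,x_j',x_l,x_l'$ are independent and uniform on $W'$. For independent vertices, each of the four terms of $\E[\phi_{jl}s_js_l]$ has the form $\E[\Xi(x,y)q(x)q'(y)]$ with $|q|,|q'|\le1$. Such a term is at most $\|\Xi\|/|W'|$ in absolute value. So the conditional expectation of $\phi_{jl}s_js_l$ is $O(\alpha^{-1}k^{-1/2})$.

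Two given vertices both lie in $I$ with probability $O(\alpha^2)$. So they occupy two given places in our random sequence with probability $O(k^{-2})$. It follows that $\E|d_{jl}|=O(k^{-2}\sqrt n\,N)$. The pairs inside $T_2$ therefore contribute
\[
O\big(t_2^2\cdot\alpha^{-1}k^{-1/2}\cdot k^{-3/2}N\big)=O(\alpha^7)N .
\]
This is negligible compared with $\alpha^6N$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemmas~\ref{lem:almost} and~\ref{lem:improve},
\[
\E\,w(\psi')\le\big(2k^{-0.04}-c\log^{-24}k\big)N\le0 .
\]
So some embedding has non-positive weight, contradicting~\eqref{eq:dual}. Hence $G$ has a fractional $F$-decomposition.
\end{proof}

This completes the proofs of Theorems~\ref{thm:fractional} and~\ref{thm:main}.

\end{document}
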